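\documentclass{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newcommand{\LCM}{\operatorname{LCM}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Cilleruelo's constant and the LCM of polynomial values]{Sharpness of Cilleruelo's constant and limit theorems for the least common multiple of polynomial values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cilleruelo conjectured that $\log\LCM(f(1),\ldots,f(n))\sim(d-1)n\log n$ for every irreducible polynomial $f$ of degree $d\ge2$. For $d\ge3$, the known lower bounds have constants smaller than $2$. We show that $d-1$ is the optimal constant in every degree. For each $\eps>0$, all but finitely many translates $f(x+r)$, $r\in\Q\cap[0,1)$, of any given $f$, and a positive proportion of all monic polynomials, obey the conjecture up to $\eps$ on a set of $n$ of upper logarithmic density at least $1-\eps$. The conjectured asymptotics holds in probability when a monic $f$ is dilated by a random integer from a range which grows arbitrarily slowly with $n$. For ranges longer than $\log^2n$ we find the second-order term and its limit law, also after Bernoulli thinning. Finally, we construct polynomials for which the constant is at least $d^{1-o(1)}$ for all large $n$.
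\end{abstract}

\maketitle

\section{Introduction and main results}

Let $f\in\Z[x]$ be irreducible over $\Q$ and of degree $d\ge2$. Write $[n]:=\{1,\ldots,n\}$ and $L_n(f):=\LCM(f(k):k\in[n])$. Cilleruelo \cite{Cil} conjectured that
\begin{equation}\label{eq:conj}
\lim_{n\to\infty}\frac{\log L_n(f)}{n\log n}\ =\ d-1,
\end{equation}
and he proved this for $d=2$, together with a second-order term of size $n$. To have a benchmark for such sequences, Cilleruelo et al.\ \cite{CRSZ} studied the least common multiple of the random set $A_n$ which contains each element of $[n]$ independently with probability $\theta$. That model is now well understood: Alsmeyer, Kabluchko and Marynych \cite{AKM} proved a strong law and a functional central limit theorem, and large deviations are treated in \cite{WYZ}.

The polynomial problem is in a quite different state, for \eqref{eq:conj} is not known for a single $f$ with $d\ge3$. The upper limit of the ratio in \eqref{eq:conj} is at most $d-1$. Maynard and Rudnick \cite{MR} showed that the lower limit is positive, and Sah \cite{Sah} that it is at least $1$. For special polynomials, such as the even ones, Technau \cite{Tec} and Entin \cite{Ent} obtained constants up to $2(d-1)/d$. As far as we know, the value $2$ has not been reached for any polynomial, even along a subsequence. On average, Rudnick and Zehavi \cite{RZ} confirmed the conjectured asymptotics for almost all polynomials $f(x)-a$ with $|a|\le H$ in the range $H^{1/(d-1)}<n<H/\log H$, so with more polynomials than terms of the sequence. Related averages over number fields are considered in \cite{Vig}.

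The aim of this article is to show that fixed polynomials of any degree come arbitrarily close to the constant $d-1$, and that an arbitrarily small amount of randomness suffices for \eqref{eq:conj} to hold in probability. Both facts come from estimates for families of polynomials whose size need not grow with $n$. We do not prove \eqref{eq:conj} for an individual polynomial; see Remark \ref{rem:open}. Deviations from \eqref{eq:conj} will be measured by
$$ D_n(f)\ :=\ \left|\frac{\log L_n(f)}{n\log n}-(d-1)\right|,\quad n\ge2. $$

\subsection{Translates of a fixed polynomial}
For a rational number $r$ with denominator $c$, put $f^{[r]}(x):=c^df(x+r)\in\Z[x]$. Our first result says that the total deviation of any number of translates is bounded in terms of the degree.

\begin{theorem}\label{thm:trans}
For every finite set $R\subset\Q\cap[0,1)$, as $n\to\infty$,
$$ \sum_{r\in R}D_n(f^{[r]})\ \le\ d(d-1)+O\left(\frac1{\log n}\right), $$
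where the implied constant depends on $f$ and $R$.
\end{theorem}

For example, for each large $n$ at least one of the cubics $g(x)=(701x+b)^3-2\cdot701^3$, $1\le b\le700$, satisfies $\log L_n(g)>1.99\,n\log n$.

Given $\eps\in(0,1)$, call an irreducible polynomial $g$ of degree $d$ \emph{$\eps$-regular} if the set of $n$ with $D_n(g)\le\eps$ has upper logarithmic density at least $1-\eps$, that is,
$$ \limsup_{x\to\infty}\frac1{\log x}\sum_{2\le n\le x}\frac{\1_{\{D_n(g)\le\eps\}}}{n}\ \ge\ 1-\eps. $$

\begin{corollary}\label{cor:trans}
For all but at most $d(d-1)/\eps^2$ numbers $r\in\Q\cap[0,1)$, the polynomial $f^{[r]}$ is $\eps$-regular. In particular, for every $d\ge2$,
$$ \sup_{g}\ \limsup_{n\to\infty}\frac{\log L_n(g)}{n\log n}\ =\ d-1, $$
where $g$ runs over the irreducible polynomials of degree $d$.
\end{corollary}

The same argument shows that $f$ itself behaves as conjectured on almost all intervals whose length is of smaller order than their distance from the origin.

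\begin{theorem}\label{thm:int}
Let $n\ge3$ and $K\in[n]$, and let $M$ be uniformly distributed on $\{0,\ldots,Kn-1\}$. Then
\begin{multline*}
\E\,\big|\log\LCM(f(M+1),\ldots,f(M+n))-(d-1)n\log n-dn\log K\big|\\
\le\ C_f\left(n\log\log n+\frac{n\log n}{K}\right),
\end{multline*}
where $C_f$ depends only on $f$.
\end{theorem}

\subsection{Limit theorems for random dilates}
In this subsection $f$ is monic. For $v\in\N$, let $f_v(x):=v^df(x/v)$, which is again monic and irreducible. Examples are $x^3-2v^3$ and $x^4+v^4$. We also allow the thinning of \cite{CRSZ,AKM}: for fixed $\theta\in(0,1]$, put
$$ L_n^\theta(g)\ :=\ \LCM(g(k):k\in A_n), $$
so that $L_n^1=L_n$. Let $X$ be uniformly distributed on $[V]$ and independent of $A_n$.

\begin{theorem}\label{thm:lln}
For $n\ge2$ and $1\le V\le\sqrt n$,
$$ \E\left|\frac{\log L_n^\theta(f_X)}{n\log n}-\theta(d-1)\right|\ \le\ \frac{C_d}{\sqrt V}+\frac{C_f}{\log n}, $$
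where $C_d$ depends only on $d$ and $C_f$ only on $f$.
\end{theorem}

Thus a law of large numbers holds whenever $V\to\infty$, however slowly.

\begin{corollary}\label{cor:dil}
(a) For every $V$, at most $C_d\sqrt V/\eps^2$ of the polynomials $f_1,\ldots,f_V$ fail to be $\eps$-regular.

(b) For all $d\ge2$ and $\eps\in(0,1)$, the $\eps$-regular polynomials have positive lower density among the monic integer polynomials of degree $d$, ordered by the largest absolute value of a coefficient.

(c) For every $\lambda\in(0,1/2)$, as $V\to\infty$,
$$ \max_{V^2\le n\le\exp(V^\lambda)}D_n(f_X)\ \overset{\P}{\to}\ 0. $$
\end{corollary}

The second-order term is described by a point process. Let $\alpha_1,\ldots,\alpha_d$ be the roots of $f$ and $G$ its Galois group. Let $Y=(Y_1,\ldots,Y_d)$ be Haar distributed on the compact group
$$ \Big\{y\in(\R/\Z)^d:\ h\cdot y=0\text{ for all }h\in\Z^d\text{ with }\textstyle\sum_ih_i\alpha_i\in\Q\Big\}, $$
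let $\sigma$ be an independent uniform element of $G$, and put
$$ \mathcal N(u)\ :=\ \sum_{i:\,\sigma\alpha_i=\alpha_i}\#\big((Y_i+\Z)\cap(0,u]\big),\quad u>0. $$
Further, let $\Lambda$ be the von Mangoldt function and $\rho_f(q)$ the number of roots of $f$ modulo $q$. For primes $p$, define
\begin{gather}
\mu_p(f):=\sum_{j\ge1}\frac{\rho_f(p^j)}{p^j},\qquad
\kappa(f):=\lim_{x\to\infty}\bigg(\sum_{q\le x}\frac{\Lambda(q)\rho_f(q)}{q}-\log x\bigg),\label{eq:kappa}\\
B_\theta(f)\ :=\ \int_0^\infty\frac{1-\E(1-\theta)^{\mathcal N(u)}-\theta u\1_{\{u\le1\}}}{u^2}\ {\rm d}u\ -\ \theta\big(d+\kappa(f)\big),\label{eq:B}
\end{gather}
with the convention $0^0=1$. Convergence will be checked in the proofs.

\begin{theorem}\label{thm:second}
Suppose that $V=V(n)\le\sqrt n$ and $V/\log^2n\to\infty$. Then, as $n\to\infty$,
$$ \frac{\log L_n^\theta(f_X)-\theta(d-1)n\log n}{n}\ \overset{d}{\to}\ B_\theta(f)-\theta\sum_p(1-p^{-\mathcal G_p})\left(\frac d{p-1}-\mu_p(f)\right)\log p, $$
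where the $\mathcal G_p$ are independent and $\P\{\mathcal G_p=j\}=(1-1/p)p^{-j}$ for $j\ge0$.
\end{theorem}

\begin{remark}
For $f(x)=x^2+1$ and $\theta=1$, the integral in \eqref{eq:B} equals $1-\log2$. With $\gamma$ denoting Euler's constant, this gives
$$ B_1(f)\ =\ \gamma-1-\frac{\log2}2-\sum_{p>2}\Big(\frac{-1}p\Big)\frac{\log p}{p-1}, $$
the constant found in \cite{Cil}. The proof there rests on the equidistribution of roots of quadratic congruences to prime moduli \cite{DFI,Tot}. In higher degree, the joint distribution of the roots is the subject of conjectures, see \cite{Kit}. Here the random dilation supplies the equidistribution.
\end{remark}

\subsection{A lower bound for all large $n$}
The Galois group can take over part of the role of the average. This leads to explicit polynomials with unbounded constants and no exceptional $n$. Let $\beta_1,\ldots,\beta_m$ be the roots of a monic integer polynomial of degree $m\ge3$ whose Galois group is the symmetric group $\mathfrak S_m$, for instance $x^m-x-1$, see \cite{Osa}.

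\begin{theorem}\label{thm:res}
Let $d=m!$, let $t>m(2md^{m+2})^m$ be an integer, and put
$$ f(x)\ :=\ \prod_{\sigma\in\mathfrak S_m}\Big(x-\sum_{i=1}^mt^i\beta_{\sigma(i)}\Big). $$
Then $f\in\Z[x]$ is irreducible of degree $d$, and
$$ \liminf_{n\to\infty}\frac{\log L_n(f)}{n\log n}\ \ge\ \frac{d-2}{2^m}\ =\ d^{\,1-O(1/\log\log d)}. $$
\end{theorem}

\begin{remark}\label{rem:open}
The few exceptional translates or dilates in Theorems \ref{thm:trans} and \ref{thm:lln} may depend on $n$, and the proofs do not identify them. This is why Corollary \ref{cor:trans} involves an upper limit, and why \eqref{eq:conj} remains open for every given $f$ of degree at least three.
\end{remark}

The obstacle to \eqref{eq:conj} consists of the large primes dividing two values $f(k)$ and $f(l)$. Modulo such a prime, $l-k$ is a difference of two roots of $f$. These differences do not change under translation, so all translates have to draw their repeated primes from one list of $n$ integers of polynomial size. For $V$ dilates, the geometry of numbers provides a common list of length $O(n\sqrt V)$. Linear combinations of roots were used earlier in \cite{BD,Tec,Ent} to bound the number of values divisible by any one large prime. We use them to bound the number of offending primes.

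\section{Preliminaries}

Throughout, $p$ is a prime and $q$ a prime power. When both appear, $q$ is a power of $p$. We write $\nu_p$ and $|\cdot|_p$ for the $p$-adic valuation and absolute value, $\|y\|$ for the distance from $y$ to $\Z$, and $e(y):=e^{2\pi iy}$. Implied constants may depend on $f$, except in $\ll_d$, where they depend on $d$ only.

Let $g\in\Z[x]$ be irreducible of degree $d$ with leading coefficient $a$. Call $p$ and its powers \emph{good} for $g$ if $p\nmid a\operatorname{disc}(g)$, and \emph{bad} otherwise. Put
$$ N_q\ :=\ \#\{k\in[n]:q\mid g(k)\}\quad\text{and}\quad\varphi(j)\ :=\ 1-(1-\theta)^j. $$
A prime power divides a least common multiple exactly when it divides one of its arguments. Hence, as in \cite[Lemma 2.1]{CRSZ},
\begin{equation}\label{eq:ident}
\sum_{k\le n}\log|g(k)|=\sum_q\Lambda(q)N_q,\qquad\E\log L_n^\theta(g)=\sum_q\Lambda(q)\varphi(N_q).
\end{equation}
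By Lemma \ref{lem:balls} in the Appendix, every $q$ satisfies
\begin{equation}\label{eq:local}
\left|N_q-\frac{n\rho_g(q)}q\right|\le d\quad\text{and}\quad\frac{\rho_g(q)}q\le d\left(\frac{|a|}q\right)^{1/d}.
\end{equation}
For good $q$, Hensel's lemma gives $\rho_g(q)=\rho_g(p)\le d$, and $\rho_g(p)$ is the number of prime ideals of norm $p$ in the field generated by a root of $g$. Together with the prime ideal theorem with its classical error term \cite[Chap.~7]{Nar}, these facts show that the quantities in \eqref{eq:kappa} exist. Thus
\begin{equation}\label{eq:mertens}
\sum_{q\le x}\frac{\Lambda(q)\rho_g(q)}q\ =\ \log x+\kappa(g)+o(1).
\end{equation}

The next lemma is a form of Cilleruelo's comparison of the least common multiple with the product \cite{Cil}. Define
$$ Z_q:=\varphi(N_q)-\theta\left(N_q-\frac{n\rho_g(q)}q\right)\quad\text{and}\quad S(g,Q):=\sum_{q>Q\text{ good}}\Lambda(q)\binom{N_q}2, $$
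and note that $|Z_q|\le d+1$.

\begin{lemma}\label{lem:dec}
Fix $f$. Let $g(x)=f(x+M)$ with an integer $0\le M\le n^2$, or let $f$ be monic and $g=f_v$ with $v\le\sqrt n$. Uniformly in such $g$ and in $1\le T\le\log n$,
\begin{multline*}
\bigg|\E\log L_n^\theta(g)-\theta\sum_{k\le n}\log|g(k)|+\theta n\big(\log(Tn)+\kappa(g)\big)-\sum_{p\le Tn}Z_p\log p\bigg|\\
\le\ S(g,Tn)+o(n).
\end{multline*}
\end{lemma}

\begin{proof}
We compare the two sums in \eqref{eq:ident}. For $q\le Tn$, write
$$ \varphi(N_q)\ =\ \theta N_q-\theta n\rho_g(q)/q+Z_q $$
and apply \eqref{eq:mertens} with $x=Tn$. That relation is uniform in $g$: for translates $\rho_g=\rho_f$, and dilates are covered by Lemma \ref{lem:kappa}. The terms $\Lambda(q)Z_q$ with $q\ne p$ contribute $O(\sqrt{Tn})=o(n)$.

For $q>Tn$, use $0\le\theta j-\varphi(j)\le\min\{j,\binom j2\}$. The good $q$ then cause an error of at most $S(g,Tn)$. There are $O(\log n)$ bad primes, and $N_q=0$ unless $q\le n^{O(1)}$. Therefore \eqref{eq:local} gives
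\begin{equation}\label{eq:bad}
\sum_{q>n\text{ bad}}\Lambda(q)N_q\ \ll\ n^{1-1/d}\log^2n\ =\ o(n),
\end{equation}
which finishes the proof.
\end{proof}

The products are easily evaluated. Since $|f(k)|\asymp k^d$ for $k\in\N$,
\begin{equation}\label{eq:prod1}
\sum_{k\le n}\log|f(M+k)|\ =\ dn\log(M+n)+O(n).
\end{equation}
For monic $f$ and a large constant $C$, we have $\log|f_v(k)|=d\log k+O(v/k)$ if $k\ge Cv$, and $1\le|f_v(k)|\ll v^d$ otherwise. Hence, for $v\le\sqrt n$,
\begin{equation}\label{eq:prod2}
\sum_{k\le n}\log|f_v(k)|\ =\ dn\log n-dn+O(\sqrt n\log n).
\end{equation}
For $g=f$ and for $g=f_v$, Lemma \ref{lem:dec} thus implies
\begin{equation}\label{eq:first}
\big|\E\log L_n^\theta(g)-\theta(d-1)n\log n\big|\ \le\ S(g,Tn)+O\big(n(T+|\kappa(g)|)\big).
\end{equation}

Let $\K=\Q(\alpha_1,\ldots,\alpha_d)$ be the splitting field of $f$. For each $p$, fix an embedding $\iota_p:\K\to\overline{\Q}_p$. For $\xi\in\K$, we write $q\mid\xi$ if $|\iota_p\xi|_p\le1/q$, and we interpret congruences modulo $q$ accordingly. By Hensel's lemma, if $q$ is good for $f$, $y\in\Q\cap\Z_p$ and $q\mid f(y)$, then
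\begin{equation}\label{eq:hensel}
y\equiv\alpha_i\pmod q\quad\text{for exactly one }i,\text{ and }\iota_p\alpha_i\in\Z_p.
\end{equation}

\begin{lemma}\label{lem:div}
Let $\xi_1,\ldots,\xi_s$ be nonzero algebraic integers of $\K$ which, counted with multiplicity, are permuted by the Galois group. Then
$$ \sum_{i=1}^s\sum_{q\mid\xi_i}\Lambda(q)\ \le\ \sum_{i=1}^s\log|\xi_i|. $$
\end{lemma}

\begin{proof}
The product $\xi_1\cdots\xi_s$ is a nonzero rational integer. The powers of $p$ contribute $\sum_i\lfloor\nu_p(\iota_p\xi_i)\rfloor\log p\le\nu_p(\xi_1\cdots\xi_s)\log p$ to the left-hand side. Now sum over $p$.
\end{proof}

\section{Proof of Theorems \ref{thm:trans} and \ref{thm:int}}

Let $a$ be the leading coefficient of $f$, and let $\mathcal Q$ be the set of quadruples $(q,i,j,h)$ such that $q$ is good for $f$, $i\ne j$, $h\in[n]$ and $h\equiv\alpha_j-\alpha_i\pmod q$. The numbers $a(h-\alpha_j+\alpha_i)$ are algebraic integers. They are nonzero because $\alpha_j-\alpha_i$ has trace zero. By Lemma \ref{lem:div},
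\begin{equation}\label{eq:budget}
\sum_{(q,i,j,h)\in\mathcal Q}\Lambda(q)\ \le\ \sum_{h\le n}\sum_{i\ne j}\log|a(h-\alpha_j+\alpha_i)|\ \le\ d(d-1)n\log n+O(n).
\end{equation}

\subsection{Proof of Theorem \ref{thm:trans}}
Let $c$ be a common denominator of the elements of $R$. The quantity $\sum_{r\in R}S(f^{[r]},cn)$ is the sum of $\Lambda(q)$ over all $(q,r,k,l)$ such that $r\in R$, $1\le k<l\le n$, and $q>cn$ is good for $f^{[r]}$ and divides both $f^{[r]}(k)$ and $f^{[r]}(l)$. Such a $q$ is good for $f$ and coprime to the denominator of $r$. By \eqref{eq:hensel},
$$ k+r\equiv\alpha_i\quad\text{and}\quad l+r\equiv\alpha_j\pmod q $$
for unique $i$ and $j$, which are distinct because $0<l-k<q$. Hence $(q,i,j,l-k)\in\mathcal Q$.

The map $(q,r,k,l)\mapsto(q,i,j,l-k)$ is injective. Indeed, if $(q,r',k',l')$ has the same image, then $q$ divides the integer $c(k+r-k'-r')$, whose absolute value is less than $cn$. So $k+r=k'+r'$, which forces $r=r'$, $k=k'$ and then $l=l'$. Now \eqref{eq:budget} yields
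$$ \sum_{r\in R}S(f^{[r]},cn)\ \le\ d(d-1)n\log n+O(n). $$
It remains to apply \eqref{eq:first}, with $\theta=1$ and $T=c$, to each of the finitely many fixed polynomials $f^{[r]}$.\qed

\subsection{Proof of Corollary \ref{cor:trans}}
If $g$ is not $\eps$-regular, then the set of $n$ with $D_n(g)>\eps$ has lower logarithmic density greater than $\eps$, whence
\begin{equation}\label{eq:irregular}
\liminf_{x\to\infty}\frac1{\log x}\sum_{2\le n\le x}\frac{D_n(g)}n\ \ge\ \eps^2.
\end{equation}
If this holds for $g=f^{[r]}$ and all $r$ in a finite set $R$, then averaging Theorem \ref{thm:trans} over $n$ gives $\eps^2\#R\le d(d-1)$. This proves the first assertion and shows that the supremum is at least $d-1$. The reverse inequality is the known upper bound \cite{MR}.\qed

\subsection{Proof of Theorem \ref{thm:int}}
Put $g(x)=f(x+M)$. We have $\E|\log((M+n)/(Kn))|=O(1)$. By Lemma \ref{lem:dec} with $\theta=T=1$ and \eqref{eq:prod1}, the expectation in the theorem is therefore at most $\E S(g,n)+O(n)$.

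As before, a good $q>n$ dividing $g(k)$ and $g(l)$, where $k<l$, gives a quadruple $(q,i,j,l-k)\in\mathcal Q$ with $M+k\equiv\alpha_i\pmod q$. A given quadruple arises from at most $n(Kn/q+1)$ pairs $(M,k)$, and each value of $M$ has probability $1/(Kn)$. Thus
$$ \E S(g,n)\ \le\ \sum_{(q,i,j,h)\in\mathcal Q:\,q>n}\Lambda(q)\left(\frac nq+\frac1K\right). $$
By \eqref{eq:budget}, the terms $1/K$ contribute $O(n\log n/K)$, and the terms $n/q$ with $q>n\log n$ contribute $O(n)$. For $q>n$, the triple $(q,i,j)$ determines $h$. The remaining terms therefore contribute at most
$$ d^2n\sum_{n<q\le n\log n}\frac{\Lambda(q)}q\ \ll\ n\log\log n $$
by Mertens' theorem.\qed

\section{Proof of Theorem \ref{thm:lln}}

Here and in the next section, $f$ is monic. The main work lies in the following estimate.

\begin{proposition}\label{prop:coll}
There is $n_0=n_0(f)$ such that, for $n\ge n_0$, $1\le V\le\sqrt n$ and $Q\ge3n$,
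$$ \sum_{v\le V}S(f_v,Q)\ \ll_d\ \frac{Vn^2}Q+\sqrt V\,n\log n. $$
\end{proposition}

\begin{proof}
There are three steps. The first one reduces the problem to counting lattice points, and the other two treat the moduli below and above $n\sqrt V$.

\vspace{.2cm}
{\sc Step 1.} A prime power $q$ is good for $f_v$ if and only if it is good for $f$ and $p\nmid v$. If such a $q>Q$ divides $f_v(k)$ and $f_v(l)$, where $1\le k<l\le n$, then \eqref{eq:hensel} provides $i\ne j$ with $\iota_p\alpha_i,\iota_p\alpha_j\in\Z_p$ and
\begin{equation}\label{eq:lattice}
k\equiv v\alpha_i,\quad l\equiv v\alpha_j\pmod q.
\end{equation}

Call $(i,j)$ \emph{degenerate} if $1,\alpha_i,\alpha_j$ are linearly dependent over $\Q$. Let $\bar\alpha$ be the arithmetic mean of the roots. For a degenerate pair, taking traces shows that $\alpha_j-\bar\alpha$ is a rational multiple of $\alpha_i-\bar\alpha$, and taking norms shows that the factor is $\pm1$. As $i\ne j$, we conclude that
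\begin{equation}\label{eq:degenerate}
\alpha_i+\alpha_j\ =\ 2\bar\alpha\ \in\ \Z.
\end{equation}
Then $k+l\equiv2\bar\alpha v\pmod q$, and so $k+l=2\bar\alpha v$ for large $n$, because $q>3n$. There are $O(V^2)$ such triples $(k,l,v)$, and each contributes at most $\log|f_v(k)|\ll\log n$. Since $V^{3/2}\le n^{3/4}$, their total contribution is at most $\sqrt V\,n\log n$ for large $n$.

Let $\mathcal T$ be the set of triples $\tau=(q,i,j)$ with $(i,j)$ nondegenerate and $\iota_p\alpha_i,\iota_p\alpha_j\in\Z_p$. Let $\mathcal M(\tau)$ be the number of solutions $(k,l,v)\in[n]^2\times[V]$ of \eqref{eq:lattice} with $p\nmid v$. It remains to bound the sum of $\Lambda(q)\mathcal M(\tau)$ over $\tau\in\mathcal T$ with $q>Q$. The Galois group permutes the nondegenerate pairs. So Lemma \ref{lem:div} shows that, for large $n$ and every nonzero $(u,w,x)\in\Z^3\cap[-4n,4n]^3$,
\begin{equation}\label{eq:line}
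\sum_{\tau\in\mathcal T:\ q\mid u\alpha_i+w\alpha_j-x}\Lambda(q)\ \ll_d\ \log n.
\end{equation}

\vspace{.2cm}
{\sc Step 2.} Consider $Q<q\le n\sqrt V$. Fix a Schwartz function $\omega\ge0$ on $\R$ with $\omega\ge1$ on $[-1,1]$ whose Fourier transform is supported in $[-1,1]$. The solutions $(k,l,v)\in\Z^3$ of \eqref{eq:lattice} form a lattice of index $q^2$. Its dual lattice consists of the vectors $(u,w,-x)/q$ with $(u,w,x)\in\Z^3$ and $q\mid u\alpha_i+w\alpha_j-x$. Poisson summation of $\omega(k/n)\omega(l/n)\omega(v/V)$ over the lattice gives
$$ \mathcal M(\tau)\ \ll_d\ \frac{n^2V}{q^2}\,\#\Big\{(u,w,x)\in\Z^3:\ |u|,|w|\le\frac qn,\ |x|\le\frac qV,\ q\mid u\alpha_i+w\alpha_j-x\Big\}. $$
Let $Q\le P<n\sqrt V$. We use Chebyshev's bound for the zero vector and \eqref{eq:line} for all others, and obtain
$$ \sum_{\tau:\,P<q\le2P}\Lambda(q)\mathcal M(\tau)\ \ll_d\ \frac{n^2V}{P^2}\left(P+\frac{P^3}{n^2V}\log n\right)\ =\ \frac{n^2V}P+P\log n. $$
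Summation over $P=Q,2Q,4Q,\ldots$ below $n\sqrt V$ yields the asserted bound.

\vspace{.2cm}
{\sc Step 3.} Now let $q>n\sqrt V$. A solution counted by $\mathcal M(\tau)$ is $s$ times a primitive vector for some $s\in[V]$. Since $p\nmid s$, this primitive vector also solves \eqref{eq:lattice}. Fix $s$, put $n':=n/s$, and fix $W\in\{\frac12,1,2,4,\ldots\}$ with $W<V/s$, so that $W<n'$. We count the pairs $(\tau,y)$, with weight $\Lambda(q)$, in which $y=(k,l,v)$ is a primitive solution of \eqref{eq:lattice} with
$$ 1\le k,l\le n',\qquad W<v\le2W,\qquad p\nmid v. $$

By the pigeonhole principle, there are integers $u,w$, not both zero, such that $v\mid uk+wl$ and $|u|,|w|\le\sqrt v$. After removing a common factor, we obtain a primitive vector $(u,w,x)$ with
\begin{equation}\label{eq:plane}
uk+wl=xv,\qquad1\le U:=\max\{|u|,|w|\}\le\sqrt{2W},\qquad|x|\le\frac{2Un'}W\le4n.
\end{equation}
As $p\nmid v$, it follows from \eqref{eq:lattice} that $q\mid u\alpha_i+w\alpha_j-x$.

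Suppose that two distinct vectors $y_1=(k_1,l_1,v_1)$ and $y_2=(k_2,l_2,v_2)$ belong to the same $\tau$ and the same $(u,w,x)$. Being primitive and positive, they are not proportional. So the vector product $y_1\times y_2$ is a nonzero integer multiple of the primitive vector $(u,w,-x)$. The multiplier is divisible by $q$, because $y_1$ and $y_2$ are both proportional to $(\alpha_i,\alpha_j,1)$ modulo $q$. If $U=|u|$, comparison of the first coordinates gives
$$ \left|\frac{l_1}{v_1}-\frac{l_2}{v_2}\right|\ \ge\ \frac{qU}{4W^2}. $$
If $U=|w|$, the same holds with $k_1,k_2$ in place of $l_1,l_2$. All these fractions lie in $(0,n'/W]$. The number of $y$ belonging to given $\tau$ and $(u,w,x)$ is therefore at most
$$ 1+\frac{4n'W}{qU}\ \le\ \frac{6\sqrt W}U, $$
where we used $q>n\sqrt V\ge n'\sqrt W$ and $U\le\sqrt{2W}$.

For each $U$, the bounds in \eqref{eq:plane} leave $O(U^2n'/W)$ vectors $(u,w,x)$. By \eqref{eq:line}, the weighted number of pairs $(\tau,y)$ is thus
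$$ \ll_d\ \sum_{U\le\sqrt{2W}}\frac{U^2n'}W\cdot\frac{\sqrt W}U\,\log n\ \ll_d\ n'\sqrt W\log n. $$
Summing over $W$ gives $O_d(s^{-3/2}\sqrt V\,n\log n)$, and summing over $s$ completes the proof.
\end{proof}

\subsection{Completion of the proof}
Adding $k$ to $A_n$ or removing it changes $\log L_n^\theta(f_v)$ by at most $\log|f_v(k)|\ll\log n$. The Efron--Stein inequality \cite[Sect.~3.2]{BLM} therefore gives
\begin{equation}\label{eq:var}
{\rm Var}[\log L_n^\theta(f_v)]\ \ll\ n\log^2n
\end{equation}
uniformly in $v\le\sqrt n$. Moreover, $\E|\kappa(f_X)|=O(1)$ by Lemma \ref{lem:kappa}. Conditioning on $X$ and using \eqref{eq:first} with $T=3$, we find for large $n$ that
$$ \E\big|\log L_n^\theta(f_X)-\theta(d-1)n\log n\big|\ \le\ \E S(f_X,3n)+O(n). $$
By Proposition \ref{prop:coll}, $\E S(f_X,3n)\ll_dn+n\log n/\sqrt V$. The finitely many small $n$ are absorbed in $C_f$, and Theorem \ref{thm:lln} follows.\qed

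\subsection{Proof of Corollary \ref{cor:dil}}
(a) For fixed $V$ and $\theta=1$, Theorem \ref{thm:lln} says that $\sum_{v\le V}D_n(f_v)\le C_d\sqrt V+o(1)$. Average over $n$ and use \eqref{eq:irregular}.

\vspace{.1cm}
(b) Fix $V>C_d^2/\eps^4$. By (a), we can assign to each monic irreducible $f$ of degree $d$ an $\eps$-regular dilate $f_v$ with $v\le V$. This assignment is at most $V$-to-one. If the coefficients of $f$ are bounded by $H/V^d$, then those of $f_v$ are bounded by $H$. Since the irreducible polynomials have density one, the lower density in question is at least $V^{-d^2-1}$.

\vspace{.1cm}
(c) Fix $\delta\in(0,1)$, put $n_j:=\lceil(1+\delta)^jV^2\rceil$, and let $J=O_\delta(V^\lambda)$ be the first index with $n_J\ge\exp(V^\lambda)$. Apply \eqref{eq:first} and Proposition \ref{prop:coll} with $\theta=1$, $n=n_j$ and $T=\sqrt{\log n_j}$. This gives
$$ \E\max_{0\le j\le J}D_{n_j}(f_X)\ \ll\ \frac1{\sqrt{\log V}}+\sum_{j=0}^J\left(\frac1{(\log n_j)^{3/2}}+\frac1{\sqrt V}\right)\ \to\ 0 $$
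as $V\to\infty$. Since $L_n$ is nondecreasing in $n$, we have $D_n\ll\delta+D_{n_j}+D_{n_{j+1}}$ for $n_j\le n\le n_{j+1}$ and large $V$. Finally, let $\delta\to0$.\qed

\section{Proof of Theorem \ref{thm:second}}

We first isolate the primes of order $n$, then prove that the dilated roots modulo these primes equidistribute, and finally pass to the limit.

\vspace{.2cm}
{\sc Step 1.} Fix $T\ge3$. By Lemma \ref{lem:dec}, \eqref{eq:prod2} and \eqref{eq:var},
\begin{multline}\label{eq:step1}
\frac{\log L_n^\theta(f_X)-\theta(d-1)n\log n}n\\
=\ \frac1n\sum_{p\le Tn}Z_p\log p-\theta\log T-\theta\big(d+\kappa(f_X)\big)+\mathcal E_{n,T},
\end{multline}
where $Z_p$ refers to $g=f_X$ and $\E|\mathcal E_{n,T}|\le\E S(f_X,Tn)/n+o(1)$. Since $\log n=o(\sqrt V)$, Proposition \ref{prop:coll} shows that
\begin{equation}\label{eq:error}
\limsup_{n\to\infty}\E|\mathcal E_{n,T}|\ \ll\ 1/T.
\end{equation}

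\vspace{.2cm}
{\sc Step 2.} A prime $p$ which is good for $f$ is unramified in $\K$. The embedding $\iota_p$ then determines a Frobenius element $\sigma_p\in G$, and $\iota_p\xi\in\Q_p$ if and only if $\sigma_p\xi=\xi$. We may choose the embeddings so that all $\sigma_p$ lie in a fixed set of representatives of the conjugacy classes. Fix a representative $\varsigma$, let $\pi_\varsigma$ be the proportion of $G$ occupied by its class, and put $J:=\{i:\varsigma\alpha_i=\alpha_i\}$.

If $\sigma_p=\varsigma$, define $z_p\in(\R/\Z)^J$ by $z_{p,i}:=b_i/p$, where $b_i$ is an integer congruent to $\alpha_i$ modulo $p$. Consider the random measure
$$ \Pi_n\ :=\ \frac1n\sum_{p\le Tn:\,\sigma_p=\varsigma}(\log p)\,\delta_{(p/n,\,Xz_p)} $$
on $[0,T]\times(\R/\Z)^J$. Let $\Pi$ be $\pi_\varsigma$ times the product of Lebesgue measure and the law of $(Y_i)_{i\in J}$. We claim that
\begin{equation}\label{eq:equi}
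\int\Phi\ {\rm d}\Pi_n\ \overset{\P}{\to}\ \int\Phi\ {\rm d}\Pi
\end{equation}
for every bounded measurable $\Phi$ which is continuous $\Pi$-almost everywhere.

Such a $\Phi$ lies between two continuous functions with arbitrarily close $\Pi$-integrals, and the total masses of the $\Pi_n$ are bounded. By uniform approximation, it thus suffices to treat $\Phi(t,z)=F(t)e(h\cdot z)$ with $F$ continuous and $h\in\Z^J$. Put $\eta:=\sum_{i\in J}h_i\alpha_i$. By the definition of $Y$, the right-hand side of \eqref{eq:equi} equals $\pi_\varsigma\int_0^TF(t)\,{\rm d}t$ if $\eta\in\Q$ and vanishes otherwise.

If $\eta\in\Q$, then $\eta\in\Z$ and $e(Xh\cdot z_p)=e(X\eta/p)=1+O(n^{-1/4})$ for $p>n^{3/4}$. In this case \eqref{eq:equi} follows from Chebotarev's theorem in the form $\sum_{p\le x:\,\sigma_p=\varsigma}\log p\sim\pi_\varsigma x$. If $\eta\notin\Q$, then Lemma \ref{lem:weyl} in the Appendix gives
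$$ \E\left|\int\Phi\ {\rm d}\Pi_n\right|^2\ \ll\ \frac{\log n}{\sqrt V}\ \to\ 0. $$
This proves \eqref{eq:equi}.

\vspace{.2cm}
{\sc Step 3.} For $t>0$, put
$$ N(t,z):=\sum_{i\in J}\#\big((z_i+\Z)\cap(0,1/t]\big),\quad\Phi(t,z):=\varphi(N(t,z))-\theta\Big(N(t,z)-\frac{\#J}t\Big), $$
and let $\Phi(0,z):=0$. If $\sigma_p=\varsigma$ and $p\nmid X$, then $Z_p=\Phi(p/n,Xz_p)$. The primes which are bad for $f_X$ have total weight $\sum\log p=O(\log n)$ and are negligible. Each $Y_i$ is uniform on $\R/\Z$, because $\alpha_i$ is irrational. Hence the bounded function $\Phi$ is continuous $\Pi$-almost everywhere, and $N(t,(Y_i)_{i\in J})$ has mean $\#J/t$.

The law of $Y$ is invariant under the permutations of coordinates induced by $G$. So the conditional law of $\mathcal N(u)$ given $\sigma$ depends only on the conjugacy class of $\sigma$. Summing \eqref{eq:equi} over the classes, we arrive at
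\begin{equation}\label{eq:step3}
\frac1n\sum_{p\le Tn}Z_p\log p-\theta\log T\ \overset{\P}{\to}\ \int_{1/T}^\infty\frac{\E\varphi(\mathcal N(u))-\theta u\1_{\{u\le1\}}}{u^2}\ {\rm d}u.
\end{equation}

As $G$ is transitive, $\sigma$ fixes one root on average, so $\E\mathcal N(u)=u$. For $i\ne j$, the variables $Y_i$ and $Y_j$ are independent if $(i,j)$ is nondegenerate, and otherwise $Y_j=-Y_i$ by \eqref{eq:degenerate}. For $u<1/2$, it follows that
$$ 0\ \le\ \theta u-\E\varphi(\mathcal N(u))\ \le\ \E\binom{\mathcal N(u)}2\ \le\ d^2u^2. $$
The integral in \eqref{eq:B} therefore converges. Combining \eqref{eq:step1}, \eqref{eq:error} and \eqref{eq:step3} and letting $T\to\infty$, we obtain
$$ \frac{\log L_n^\theta(f_X)-\theta(d-1)n\log n}n+\theta\big(\kappa(f_X)-\kappa(f)\big)\ \overset{\P}{\to}\ B_\theta(f). $$

\vspace{.2cm}
{\sc Step 4.} By Lemma \ref{lem:kappa}, $\kappa(f_X)-\kappa(f)=\sum_pw_p(\nu_p(X))$, and $\E|w_p(\nu_p(X))|\ll p^{-2}\log p$ uniformly in $V$. The same bound holds for $\E|w_p(\mathcal G_p)|$. By the Chinese remainder theorem, any finite family of the $\nu_p(X)$ converges in distribution to the corresponding family of the $\mathcal G_p$. Hence \cite[Thm.~3.2]{Bil} gives $\kappa(f_X)-\kappa(f)\overset{d}{\to}\sum_pw_p(\mathcal G_p)$, and Slutsky's lemma completes the proof.\qed

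\section{Proof of Theorem \ref{thm:res}}

Put $\alpha_\sigma:=\sum_it^i\beta_{\sigma(i)}$ and $H:=2md^{m+2}$, so that $t>mH^m$. We shall show that the prime powers $q\gg n$ which divide more than $2^m$ of the values $f(1),\ldots,f(n)$ account for little of their product.

\vspace{.2cm}
{\sc Step 1.} If $y\in\Q^m$ and $\sum_jy_j\beta_j\in\Q$, then applying the transposition $(j\,j')$ and subtracting gives $(y_j-y_{j'})(\beta_j-\beta_{j'})=0$. So $y$ is a constant vector. In particular, the algebraic integers $\alpha_\sigma$ are distinct. They form one Galois orbit, so $f\in\Z[x]$ is irreducible of degree $d$, and $[\K:\Q]=d$. Their classes in $\K/\Q$ span a vector space of dimension at most $m-1$.

Let $P_\sigma$ be the matrix with entry $\1_{\{\sigma(i)=j\}}$ in row $j$ and column $i$, and let $P_*$ be the matrix with all entries equal to one. Call a set of $m$ permutations \emph{free} if their matrices are linearly independent modulo $P_*$. A linear space of dimension at most $m$ contains at most $2^m$ vectors with entries in $\{0,1\}$, since it projects injectively onto some $m$ coordinates. Hence every set of more than $2^m$ permutations has a free subset.

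We claim that a nontrivial integer relation $\sum c_\sigma\alpha_\sigma\in\Q$ supported on a free set satisfies
\begin{equation}\label{eq:largecoeff}
\sum|c_\sigma|\ \ge\ t.
\end{equation}
Suppose not, and put $P:=\sum c_\sigma P_\sigma$. By the first paragraph, $P$ maps the column vector $(t,t^2,\ldots,t^m)$ to a constant vector. The difference of two rows of $P$ is thus the coefficient vector of an integer polynomial vanishing at $t$. Its entries have absolute value less than $t$, so they are all zero. Hence all rows of $P$ agree. As every column of $P$ has sum $\sum c_\sigma$, the matrix $P$ is a multiple of $P_*$. This contradicts freeness.

\vspace{.2cm}
{\sc Step 2.} Fix a free set. The $m$ corresponding roots are linearly dependent in $\K/\Q$. Take a minimal dependent subfamily $\alpha_{\sigma_1},\ldots,\alpha_{\sigma_s}$. Its integer relations modulo $\Q$ are the integer multiples of a single one,
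$$ c_1\alpha_{\sigma_1}+\ldots+c_s\alpha_{\sigma_s}\ =\ c_0\ \in\ \Z. $$
By \eqref{eq:largecoeff}, we may assume that $|c_1|\ge t/m>H^m$. Dirichlet's theorem on simultaneous approximation provides integers $b_1,\ldots,b_s$ with
$$ 1\le b_1\le H^m\quad\text{and}\quad\left|b_i-\frac{b_1c_i}{c_1}\right|\le\frac1H\quad\text{for }1\le i\le s. $$
Since $0<b_1<|c_1|$, the vector $(b_1,\ldots,b_s)$ is not an integer multiple of $(c_1,\ldots,c_s)$. The algebraic integer $\eta:=\sum_ib_i\alpha_{\sigma_i}$ is therefore irrational. We make one such choice for each of the at most $d^m$ free sets, and we let $C$ be the largest of the resulting sums $\sum_{i=0}^s|c_i|$.

Let $q>Cn$, and suppose that $k_i\equiv\alpha_{\sigma_i}\pmod q$ with $k_1,\ldots,k_s\in[n]$. Then $\sum_{i=1}^sc_ik_i-c_0$ is divisible by $q$ and smaller than $q$ in absolute value, so it vanishes. Consequently, the integer $x:=\sum_ib_ik_i$ satisfies
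\begin{equation}\label{eq:short}
q\mid\eta-x\quad\text{and}\quad|x|\ =\ \bigg|\sum_{i=1}^s\Big(b_i-\frac{b_1c_i}{c_1}\Big)k_i+\frac{b_1c_0}{c_1}\bigg|\ \le\ \frac{mn}H+C.
\end{equation}

\vspace{.2cm}
{\sc Step 3.} Let $\mathcal B$ be the set of good $q>Cn$ with $N_q>2^m$. For $q\in\mathcal B$, more than $2^m$ distinct roots are congruent modulo $q$ to elements of $[n]$, by \eqref{eq:hensel}. So \eqref{eq:short} holds for one of the chosen numbers $\eta$ and some integer $x$. For each pair $(\eta,x)$, Lemma \ref{lem:div}, applied to the $d$ Galois images of $\eta-x\ne0$, gives $\sum_{q\mid\eta-x}\Lambda(q)\le d\log n+O(1)$. Since $N_q\le d$ for $q\in\mathcal B$,
$$ \sum_{q\in\mathcal B}\Lambda(q)N_q\ \le\ d\cdot d^m\cdot\frac{2mn}H\cdot d\log n+O(n)\ =\ n\log n+O(n). $$
On the other hand, \eqref{eq:ident}--\eqref{eq:prod1} yield
$$ \sum_{q>Cn\text{ good}}\Lambda(q)N_q\ =\ (d-1)n\log n+O(n). $$
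For good $q>Cn$ outside $\mathcal B$, we have $\1_{\{N_q\ge1\}}\ge2^{-m}N_q$. Therefore
$$ \log L_n(f)\ =\ \sum_q\Lambda(q)\1_{\{N_q\ge1\}}\ \ge\ \frac{d-2}{2^m}\,n\log n-O(n). $$
Finally, $m=O(\log d/\log\log d)$ by Stirling's formula.\qed

\section{Appendix}

The first lemma is standard. We include a proof because its uniformity in the coefficients is needed.

\begin{lemma}\label{lem:balls}
Let $g\in\Z[x]$ be irreducible of degree $d$ with leading coefficient $a$. For every prime power $q$, the set $\Omega:=\{x\in\Z_p:q\mid g(x)\}$ is a disjoint union of at most $d$ residue classes modulo powers of $p$, each of Haar measure at most $(|a|/q)^{1/d}$. In particular, \eqref{eq:local} holds.
\end{lemma}

\begin{proof}
Let $x\in\Omega$, and let $\alpha\in\overline\Q_p$ be a root of $g$ nearest to $x$. Then $|a|_p|x-\alpha|_p^d\le1/q$, so $|x-\alpha|_p\le(|a|/q)^{1/d}$. If $y\in\Z_p$ and $|y-\alpha|_p\le|x-\alpha|_p$, then the ultrametric inequality gives $|y-\beta|_p\le|x-\beta|_p$ for every root $\beta$, whence $y\in\Omega$. Taking the largest such ball for each $\alpha$, we see that $\Omega$ is a union of at most $d$ balls of $\Z_p$ with radii at most $(|a|/q)^{1/d}$. Two balls are nested or disjoint, which proves the first assertion. The second follows because $\Omega$ has measure $\rho_g(q)/q$, and the number of elements of $[n]$ in a residue class differs by at most one from $n$ times its measure.
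\end{proof}

\begin{lemma}\label{lem:kappa}
Let $f$ be monic. Relation \eqref{eq:mertens} holds for $g=f_v$ uniformly in $v\le x$, and
$$ \kappa(f_v)-\kappa(f)=\sum_pw_p(\nu_p(v)),\quad\text{where }w_p(j):=(1-p^{-j})\Big(\frac d{p-1}-\mu_p(f)\Big)\log p. $$
Moreover, $\E|w_p(\nu_p(X))|\ll p^{-2}\log p$ uniformly in $V$.
\end{lemma}

\begin{proof}
We have $\rho_{f_v}(q)=\rho_f(q)$ unless $p\mid v$. By \eqref{eq:local}, for $g=f$ and for $g=f_v$,
$$ \sum_{q>x:\ p\mid v}\frac{\Lambda(q)\rho_g(q)}q\ \ll\ x^{-1/d}\sum_{p\mid v}\log p\ \le\ x^{-1/d}\log x. $$
This proves the uniformity and shows that $\kappa(f_v)-\kappa(f)=\sum_{p\mid v}(\mu_p(f_v)-\mu_p(f))\log p$.

Now $\mu_p(g)$ is the mean of $\nu_p(g(y))$ for Haar distributed $y\in\Z_p$. Let $j=\nu_p(v)$. If $\nu_p(y)<j$, then $\nu_p(f_v(y))=d\nu_p(y)$. If $y=vy'$ with $y'\in\Z_p$, then $\nu_p(f_v(y))=dj+\nu_p(f(y'))$. Hence
$$ \mu_p(f_v)\ =\ d\sum_{i=1}^jp^{-i}+p^{-j}\mu_p(f), $$
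which gives the stated formula. For the last assertion, note that $w_p(0)=0$, $w_p(j)\ll p^{-1}\log p$ and $\P\{p\mid X\}\le1/p$.
\end{proof}

\begin{lemma}\label{lem:weyl}
Fix $T\ge1$ and an irrational algebraic integer $\eta\in\K$. For primes $p\le Tn$ with $\iota_p\eta\in\Z_p$, let $\zeta_p:=b/p\in\R/\Z$, where $b$ is an integer with $b\equiv\eta\pmod p$, and let $c_p$ be complex numbers with $|c_p|\le\log p$. Then, for $1\le V\le\sqrt n$,
$$ \frac1V\sum_{v\le V}\Big|\sum_pc_pe(v\zeta_p)\Big|^2\ \ll\ \frac{n^2\log n}{\sqrt V}, $$
with an implied constant depending on $f$, $\eta$ and $T$.
\end{lemma}

\begin{proof}
Let $y\in\R/\Z$. By Dirichlet's theorem, there is an integer $1\le s\le\sqrt V$ with $\|sy\|\le1/\sqrt V$. If $\|\zeta_p-y\|\le1/V$, then $\|s\zeta_p\|\le2/\sqrt V$, so $p\mid s\eta-x$ for an integer $x$ with $|x|\le2Tn/\sqrt V$. Applying Lemma \ref{lem:div} to the conjugates of $s\eta-x\ne0$ for each such $x$, we obtain
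\begin{equation}\label{eq:arc}
\sum_{p:\ \|\zeta_p-y\|\le1/V}\log p\ \ll\ \frac{n\log n}{\sqrt V}
\end{equation}
uniformly in $y$.

Let $\omega$ be the function from the proof of Proposition \ref{prop:coll}. By Poisson summation, $V^{-1}\sum_{v\in\Z}\omega(v/V)e(v\zeta)$ is bounded, and it vanishes unless $\|\zeta\|\le1/V$. Inserting the weight $\omega(v/V)$ and expanding the square, we see that the mean square in the lemma is
$$ \ll\ \sum_p\log p\sum_{p':\ \|\zeta_{p'}-\zeta_p\|\le1/V}\log p'. $$
The assertion follows from \eqref{eq:arc} and Chebyshev's bound.
\end{proof}

\end{document}
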